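\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\eps{\varepsilon}
\def\ind{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\title[Recurrence of RWRS]{A Chung--Fuchs theorem for random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random scenery; recurrence; transience; Chung--Fuchs criterion; Green function}

\begin{document}

\begin{abstract}
Let $S$ be a random walk on $\ZZ^d$ and let $(\xi_x)_{x\in\ZZ^d}$ be an independent i.i.d.\ field with values in $\RR^p$. The sums $Z_n=\xi_{S_0}+\dots+\xi_{S_{n-1}}$ form a random walk in random scenery. We give a necessary and sufficient condition for the recurrence of $Z$, with no assumption on the law of the scenery. The walk $S$ is only required to be transient or to satisfy a sector condition, which covers all symmetric walks and all walks with finite variance. We prove that $Z$ is recurrent if and only if $\sum_n\PP(|Z_n|\le1)=\infty$, if and only if an explicit integral of Chung--Fuchs type diverges. We also determine the order of the number of returns. In particular, the planar simple random walk in a centered, square integrable, planar scenery is recurrent, although $Z_n$ is of order $\sqrt{n\log n}$.
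\end{abstract}

\maketitle

\section{Introduction}

Random walks in random scenery (RWRS) describe the transport of a particle by a stratified random flow \cite{MdM}. Since the work of Kesten and Spitzer \cite{KS} and Borodin \cite{Bor}, they have been a basic example of sums of stationary variables with long memory.

Let $S_n=X_1+\dots+X_n$ be a random walk on $\ZZ^d$, with $S_0=0$ and $\PP(X_1\ne0)>0$. Let $\xi=(\xi_x)_{x\in\ZZ^d}$ be i.i.d.\ random vectors in $\RR^p$, independent of $S$. The RWRS is
\[
Z_n:=\sum_{j=0}^{n-1}\xi_{S_j}=\sum_xN_n(x)\xi_x,\qquad N_n(x):=\#\{0\le j<n:S_j=x\}.
\]
Its increments are stationary and ergodic. Hence either $\liminf_n|Z_n|=0$ a.s., and $Z$ is called \emph{recurrent}, or $|Z_n|\to\infty$ a.s., and $Z$ is called \emph{transient} (see \cite[Proposition 6]{Sch}).

For sums of i.i.d.\ variables, Chung and Fuchs \cite{CF} settled this alternative. Recurrence is equivalent to the divergence of the series of return probabilities, and this can be read on the characteristic function. For stationary increments the series test is false in general, as nonnegative increments with long runs of zeros show. For RWRS, the earlier results are of two kinds.
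\begin{itemize}
\item Ergodic theory applies when $Z_n$ grows slowly. If $p=1$ and $\xi_0$ is integrable, $Z$ is recurrent exactly when $\EE\xi_0=0$ \cite{Atk}. It is also recurrent if $Z_n/n^{1/p}$ tends to $0$, or to a law whose density is continuous and positive at $0$ \cite{Dek,Con,Sch}. These results do not reach normalizations larger than $n^{1/p}$. For some planar Markov random walks, such normalizations are treated in \cite{HP} by means of local limit estimates.
\item When $X_1$ and a real $\xi_0$ lie in normal domains of attraction of strictly stable laws, there are limit theorems \cite{KS,Bor,Bol,DU,CGP}. There are also local limit theorems, due to Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS} and to Castell, Guillotin-Plantard and P\`ene \cite{CGP}. They give transience when the index of the scenery is less than $1$. In this setting, the series $\sum_n\EE e^{itZ_n}$ is analysed in \cite{GP}. The number of returns is studied in \cite{CGPS2,Pen} for $d=p=1$ and finite variances.
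\end{itemize}
To our knowledge, no criterion was available for a general scenery, even when $S$ is the simple random walk.

Let $\chi(q):=\EE e^{iq\cdot X_1}$ and $\varphi(t):=\EE e^{it\cdot\xi_0}$. Our only assumption is
\begin{equation}\tag{H}
S\text{ is transient,}\quad\text{or}\quad|\im\chi|\le C(1-\re\chi)\text{ for some }C.
\end{equation}
The second alternative is the \emph{sector condition}. It holds if $X_1$ is symmetric, or centered and square integrable. It also holds if $S_n/a_n$ converges to a genuinely $d$-dimensional stable law for some numbers $a_n$, because $n(1-\chi(q/a_n))$ then converges locally uniformly to a function whose real part is positive off $0$. Thus (H) covers every walk with finite variance, every walk of genuine dimension at least $3$, and the walks of the papers on RWRS cited above. Recurrent walks which violate the sector condition are not treated here.

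\medskip
\noindent{\bf Recurrence criterion.}\\
The walk enters the criterion only through its truncated Green function $G_n:=\sum_{j<n}\PP(S_j=0)$. We set
\begin{gather*}
\psi_n(t):=\EE\left[\frac{1-e^{it\cdot\xi_0}}{1+(G_n-1)(1-e^{it\cdot\xi_0})}\right],\\
\tau(t):=\inf\{n\ge1:n|\psi_n(t)|\ge1\},\qquad\Psi(t):=\psi_{\tau(t)}(t),
\end{gather*}
with $\Psi(t):=0$ if $\tau(t)=\infty$. Roughly speaking, the walk visits $n/G_n$ sites before time $n$, each of them a geometric number of times with mean $G_n$. The function $e^{-n\psi_n}$ is the characteristic function of the corresponding compound Poisson sum. When $S_n=n$, we have $\Psi=1-\varphi$.

\begin{thm}\label{thm:crit}
Assume {\rm(H)}, and let the law of $\xi_0$ be arbitrary. There is $\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$, the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is recurrent;
\item[(ii)] $\sum_n\PP(|Z_n|\le1)=\infty$;
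\item[(iii)] $\displaystyle\lim_{T\to\infty}\int_{|t|\le\delta}\re\frac1{T^{-1}+\Psi(t)}\,dt=\infty$.
\end{itemize}
\end{thm}

\noindent{\bf Number of returns.}\\
Theorem \ref{thm:crit} comes from an estimate at finite times. Throughout, $T\ge2$ is an integer and $\ell_T:=\#\{0\le n<T:|Z_n|\le1\}$.

\begin{thm}\label{thm:ret}
In the setting of Theorem \ref{thm:crit}, there are $c,C>0$ such that, for all $T$,
\[
c\,\EE\ell_T\le\int_{|t|\le\delta}\re\frac1{T^{-1}+\Psi(t)}\,dt\le C\,\EE\ell_T
\qquad\text{and}\qquad\PP(\ell_T\ge c\,\EE\ell_T)\ge c.
\]
\end{thm}

\noindent{\bf Applications.}\\
Let $Y$ be the ordinary random walk whose steps have the law of $\xi_0$. The symbol $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants.

\begin{thm}\label{thm:app}
Assume {\rm(H)}.
\begin{itemize}
\item[(a)] If $S$ is transient, then $Z$ is recurrent if and only if $Y$ is recurrent.
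\item[(b)] If $\xi_0$ is centered and has an invertible covariance matrix, then $\EE\ell_T\asymp\sum_{n=1}^T(nG_n)^{-p/2}$. Hence $Z$ is recurrent if $p=1$ and transient if $p\ge3$. If $p=2$, it is recurrent if and only if $\sum_n1/(nG_n)=\infty$.
\item[(c)] Let $p=1$ and $\PP(|\xi_0|>x)=L(x)/x$, with $L$ slowly varying. Set $A(x):=\EE[\xi_0;|\xi_0|\le x]$. Then, whatever the walk, $Z$ is recurrent if and only if
\[
\int_1^\infty\frac{L(x)}{(L(x)+|A(x)|)^2}\,\frac{dx}x=\infty.
\]
\item[(d)] There is a symmetric integer-valued scenery for which $Y$ is recurrent, while $Z$ is transient when $S$ is the simple random walk on $\ZZ$.
\end{itemize}
\end{thm}

For the walks of \cite{CGP} we have $G_n\asymp\log n$. By (b), they are recurrent in a centered, square integrable planar scenery, with $\EE\ell_T\asymp\log\log T$ in the nondegenerate case. For $Y$ itself, the test in (c) can be found in \cite{Uch}. The example in (d) is modelled on Shepp's recurrent walks with large steps \cite{She}. It shows that the walk cannot be removed from the criterion, even for real sceneries.

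The proof does not go through a local limit theorem. If $Z$ has few returns, the series of return probabilities can be made small by inserting a weight $f$ which is close to $1$. The Fourier transform of the weighted series is nonnegative, so it can be bounded below one frequency at a time. For recurrent $S$ we express it by the Dirichlet form of the scenery seen from the walk. This uses the resolvent martingale of Kipnis and Varadhan \cite{KV}, and the sector condition replaces reversibility as in \cite{Var}.

\section{Proof of the recurrence criterion}

We may assume that the support of $X_1$ generates $\ZZ^d$ and that $\PP(\xi_0\ne0)>0$. The constants $c,C>0$ depend only on $\delta$ and on the laws of $X_1$ and $\xi_0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\PP)$.

\subsection{Estimates on the walk.}
Set
\[
r_n:=\frac n{G_n},\quad R_n:=\#\{x:N_n(x)>0\},\quad V_n:=\sum_xN_n(x)^2,\quad a(q):=1-|\chi(q)|^2.
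\]
By the strong Markov property, a site receives on average at most $G_n$ visits during $n$ consecutive times. Therefore
\begin{equation}\label{eq:g}
g_n:=\sum_{j\ge0}(1-1/n)^j\,\PP(S_j=0)\asymp G_n.
\end{equation}
The same property gives $G_n\EE R_n\le2n$, $\EE R_n^2\le2(\EE R_n)^2$ and $\|V_n\|\le2n\|N_n(0)\|\le3nG_n$. Thus
\begin{equation}\label{eq:RV}
\|R_n\|\le Cr_n,\qquad\|V_n\|\le Cr_nG_n^2.
\end{equation}
Integrals in $q$ are taken over the torus, with its uniform probability.

\begin{lem}\label{lem:walk}
For $m\le n$ we have $r_m\le C(m/n)^{1/2}r_n$. In particular $G_n\le C\sqrt n\le Cr_n$. Under the sector condition, we also have $\int(1-a)^ndq\le C/r_n$, and there is an integer $D\ge1$ such that $|1-\chi^D|\le Ca$.
\end{lem}

\begin{proof}
The first claim is obvious if $S$ is transient, so assume the sector condition. Since $a=2(1-\re\chi)-|1-\chi|^2$, we have $|1-\chi|\asymp1-\re\chi\asymp a$ near $0$. So $0$ is isolated in the closed subgroup $\{a=0\}$, which is therefore finite. Let $D$ be its order. Both $a$ and $\chi^D$ are invariant under this subgroup, and $|1-\chi^D|\le Ca$ follows by compactness.

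Let $J_n:=\int(1+na)^{-1}dq$. We have $G_n\le\int\sum_{j<n}|\chi|^jdq\le CnJ_n$. Conversely, $g_n$ is the integral of $\re(1-(1-1/n)\chi)^{-1}$. This function is nonnegative, and is at least $cn/(1+na)$ near $0$. By the invariance of $a$ we get $g_n\ge cnJ_n$. Hence $J_n\asymp1/r_n$, which also bounds $\int(1-a)^ndq$.

The function $\sqrt a$ is continuous, even and subadditive, so it defines an invariant pseudo-distance on the torus. Let $\rho_0:=\max\sqrt a>0$ and let $\mathcal V(\rho)$ be the measure of $\{\sqrt a<\rho\}$. Take $\rho'\le\rho\le\rho_0$. By connectedness there are points at distances $0,2\rho',4\rho',\dots$ from $0$. So the ball of radius $\rho$ contains at least $\rho/(3\rho')$ disjoint balls of radius $\rho'$. It follows that, for $b\in(0,1]$ and all $\rho>0$,
\[
\mathcal V(b\rho)\le Cb\left(\mathcal V(\rho)+\rho\ind_{\{\rho>\rho_0\}}\right).
\]
We insert this, with $b=\sqrt{m/n}$, in $J_n=\int_0^\infty\mathcal V(s/\sqrt n)\,2s(1+s^2)^{-2}ds$. This gives $J_n\le Cb(J_m+1/m)\le CbJ_m$.
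\end{proof}

\subsection{The time scale $\tau(t)$.}
Fix $t$. Write $\zeta_x:=e^{it\cdot\xi_x}=e^{i\theta_x}$ with $\theta_x\in(-\pi,\pi]$, and $W_n:=e^{it\cdot Z_n}$. Define
\[
\eps_n:=r_n\EE\min(1,G_n^2\theta_0^2),\qquad\omega_n:=\EE[\theta_0;G_n|\theta_0|\le1],\qquad\gamma_n:=\eps_n+n|\omega_n|.
\]
For $g\ge1$ and $|\theta|\le\pi$, let
\[
\Lambda_g(\theta):=\frac{1-e^{i\theta}}{1+(g-1)(1-e^{i\theta})}=\frac1{g-\frac12+\frac i2\cot\frac\theta2},
\]
so that $\psi_n(t)=\EE\Lambda_{G_n}(\theta_0)$. These two expressions show that
\begin{equation}\label{eq:Lam}
\re\Lambda_g(\theta)\asymp\frac{\min(1,g^2\theta^2)}g,\qquad
\left|\Lambda_g(\theta)+i\theta\ind_{\{g|\theta|\le1\}}\right|\le C\,\frac{\min(1,g^2\theta^2)}g.
\end{equation}

\begin{lem}\label{lem:phase}
Let $1\le m\le n$ and $0\le j\le n$.
\begin{itemize}
\item[(i)] $n\re\psi_n(t)\asymp\eps_n$ and $n|\psi_n(t)|\asymp\gamma_n$.
\item[(ii)] $c(m/n)^2\eps_n\le\eps_m\le C(m/n)^{1/2}\eps_n$, and the same holds for $\gamma$.
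\item[(iii)] $\|W_j-e^{ij\omega_n}\|^2\le C\eps_n$.
\end{itemize}
\end{lem}

\begin{proof}
Point (i) follows from \eqref{eq:Lam}. For (ii), note that $(G_m/G_n)^2\eps_n/r_n\le\eps_m/r_m\le\eps_n/r_n$. By Lemma \ref{lem:walk}, this gives $c(m/n)^{3/2}\eps_n\le\eps_m\le C(m/n)^{1/2}\eps_n$. The bounds on $\gamma$ then follow from
\[
m|\omega_m-\omega_n|\le r_m\PP(G_n|\theta_0|>1)\le C(m/n)^{1/2}\eps_n.
\]
For (iii), let $\bar\theta_x:=\theta_x\ind_{\{G_n|\theta_x|\le1\}}$. Outside an event of probability at most $\EE R_n\,\PP(G_n|\theta_0|>1)$, we have $W_j=\exp(i\sum_xN_j(x)\bar\theta_x)$. Given $S$, this sum has mean $j\omega_n$ and variance at most $V_n\EE\bar\theta_0^2$. We conclude with \eqref{eq:RV}.
\end{proof}

If $\tau(t)=\infty$, then $\theta_0=0$ a.s. Such $t$ form a null set, which we discard. We abbreviate $\tau:=\tau(t)$ and $\eps:=\eps_\tau$. By Lemma \ref{lem:phase} and the minimality of $\tau$, we have $\gamma_\tau\asymp1$, so $\eps\le C$, and
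\begin{equation}\label{eq:H}
H_T(t):=\re\frac1{T^{-1}+\Psi(t)}\asymp\tau\eps\,\ind_{\{\tau\le T\}}+\frac{\min(\tau,T)^2}T.
\end{equation}
Each $\psi_n$ is continuous and vanishes at $0$, so $\tau(t)\to\infty$ as $t\to0$. By taking $\delta_0$ small, we may thus assume that $\tau$ exceeds any given constant on $\{|t|\le\delta_0\}$.

Choose $x_0$ with $\PP(0<|\xi_0|\le x_0)>0$. Let $t^*$ be the orthogonal projection of $t$ on the span of the support of $\xi_0\ind_{\{|\xi_0|\le x_0\}}$. For $|t|\le1/x_0$, restricting the expectation to $\{|\xi_0|\le x_0\}$ gives $\eps_n\ge cr_n\min(1,G_n^2|t^*|^2)$. Since $r_\tau$ is large and $\eps\le C$, we obtain
\begin{equation}\label{eq:small}
c\,r_\tau G_\tau^2|t^*|^2\le\eps\le C\qquad(|t|\le\delta_0).
\end{equation}
As $r_\tau\ge cG_\tau$, this implies $G_\tau\le C|t^*|^{-2/3}$. Therefore
\begin{equation}\label{eq:Gint}
\int_{|t|\le\delta_0}G_{\tau(t)}\,dt<\infty.
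\end{equation}

\subsection{Scheme of the proof.}
Extend $S$ to negative times. Let $\Theta$ be the measure preserving map which shifts the steps by one and replaces $\xi$ by $\xi_{S_1+\cdot}$. For a random variable $f$ we write $f_j:=f\circ\Theta^j$. Put $\lambda:=1-1/T$, so that $\lambda^j\ge1/4$ for $j\le T$. For $0\le f\le1$, define
\[
F_T^f(t):=\EE f^2+2\re\sum_{j\ge1}\lambda^j\,\EE[f\,f_j\,W_j].
\]

We use the following $\sigma$-field $\G$. If $S$ is recurrent, $\G$ is generated by $\xi$. If $S$ is transient, let $I_j$ be the indicator of $\{S_i\ne S_j\text{ for all }i\in\ZZ\setminus\{j\}\}$, and let $\G$ be generated by $S$ and by the variables $(1-I_j)\xi_{S_j}$, $j\in\ZZ$. In both cases, if $\Phi$ is a bounded function of $(Z_n)_{n\ge0}$ and $f=\EE[\Phi\,|\,\G]$, then for bounded $h$,
\begin{equation}\label{eq:Markov}
\EE[h(Z_j)f_j]=\EE[h(Z_j)\,\Phi\circ\Theta^j].
\end{equation}
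In the first case this is the Markov property of $S$. In the second it holds because $\G$ is $\Theta$-invariant and the $\xi_{S_j}$ are independent given $\G$.

The theorems are consequences of the next two propositions.

\begin{prop}\label{prop:up}
For $|t|\le\delta_0$ and all $T$, we have $F_T^1(t)\le CH_T(t)$.
\end{prop}

\begin{prop}\label{prop:low}
There is $\kappa>0$ with the following property. If $f$ is $\G$-measurable, $0\le f\le1$ and $\EE f\ge1-\kappa$, then for all $T$ we have $F_T^f\ge0$ and
\[
\int_{|t|\le\delta}H_T\,dt\le C\,\mathcal I_T(f),\qquad\text{where }\ \mathcal I_T(f):=1+\max_{2\le T'\le T}\int_{|t|\le\delta}F_{T'}^f\,dt.
\]
The constant $C$ does not depend on $f$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:crit} and \ref{thm:ret}]
Let $\ell^*\ge1$ be the least integer such that $\PP(\ell_T\le\ell^*)\ge1-\kappa$. Then $\PP(\ell_T\ge\ell^*)>\kappa$. We take $f:=\PP(\ell_T\le\ell^*\,|\,\G)$.

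Among $T$ consecutive times $j$, at most $\ell^*$ satisfy both $|Z_j|\le1/2$ and $\ell_T\circ\Theta^j\le\ell^*$. Indeed, if $j$ is the first of them, they are all counted by $\ell_T\circ\Theta^j$. By \eqref{eq:Markov},
\[
\sum_{j\ge0}\lambda^j\,\EE\left[f_j;|Z_j|\le1/2\right]\le C\ell^*.
\]
Choose an even function $h(z)=\int e^{it\cdot z}\hat h(t)\,dt$ with $0\le h\le\ind_{\{|z|\le1/2\}}$, $\hat h\ge0$, and $\hat h\ge c$ on $\{|t|\le\delta\}$. For $T'\le T$ the last display gives $\int\hat hF^f_{T'}\,dt\le C\ell^*$. Since $F_{T'}^f\ge0$, we get $\mathcal I_T(f)\le C\ell^*$.

Now choose instead $h\ge\ind_{\{|z|\le1\}}$ with $\hat h$ even, bounded and supported in $\{|t|\le\delta\}$. It gives the second inequality in
\[
\kappa\ell^*\le\EE\ell_T\le C\int_{|t|\le\delta}F_T^1\,dt\le C\int_{|t|\le\delta}H_T\,dt\le C\,\mathcal I_T(f)\le C\ell^*.
\]
All these quantities are therefore comparable, which proves Theorem \ref{thm:ret} and the equivalence of (ii) and (iii). If (ii) holds, then $\lim_T\ell_T=\infty$ with probability at least $c$, so $Z$ is not transient. Finally, (i) implies (ii) by the Borel--Cantelli lemma.
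\end{proof}

\section{Proof of the propositions for a recurrent walk}

In this section the sector condition holds, and $\kappa:=1/2$. We fix $t$ with $|t|\le\delta_0$ and put $n:=\tau(t)$. Expectation given the scenery is denoted by $\EE_\xi$.

\subsection{The scenery seen from the walk.}
For a square integrable function $v$ of $\xi$, let $Qv:=\EE_\xi v_1$. Let $\mu_v$ be its spectral measure, defined by $\langle v(\xi_{x+\cdot}),v\rangle=\int e^{iq\cdot x}d\mu_v(q)$. In the spectral representation, $Q$ is the multiplication by $\chi$ and $K:=Q^*Q$ is the multiplication by $1-a$. Also $K^Mv=\EE_\xi v(\xi_{\tilde S_M+\cdot})$, where $\tilde S$ is an independent walk with steps distributed as $X_1-X_2$. Set
\[
\E(v):=\|v\|^2-\|Qv\|^2=\int a\,d\mu_v=\tfrac12\|v(\xi_{\tilde S_1+\cdot})-v\|^2.
\]
Then $\E(|v|)\le\E(v)$. For every $M$, and by Lemma \ref{lem:walk} for every multiple $m$ of $D$,
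\begin{equation}\label{eq:move}
\|v(\xi_{\tilde S_M+\cdot})-v\|^2\le2M\E(v),\qquad\|v_m-v\|^2\le Cm\,\E(v).
\end{equation}

Given a function $f$ of $\xi$ with $0\le f\le1$, let $u:=\sum_{j\ge0}\lambda^j\EE_\xi[W_jf_j]$. It satisfies $u=f+\lambda\zeta_0Qu$, so
\begin{equation}\label{eq:F}
F_T^f(t)=\|u\|^2-\|u-f\|^2=(1-\lambda^2)\|u\|^2+\lambda^2\E(u)\ge0.
\end{equation}
Let $B_m:=\sum_{j<m}\lambda^jW_jf_j$ and $\mathcal M_m:=B_m+\lambda^mW_mu_m-u$. The increments of $\mathcal M$ are $\lambda^jW_j(u_j-(Qu)_{j-1})$. Hence $\mathcal M$ is a centered martingale given $\xi$, and
\begin{equation}\label{eq:mart}
\|\mathcal M_m\|^2=\E(u)\sum_{j=1}^m\lambda^{2j}.
\end{equation}

We need two lemmas. The first one says that $K^M$ averages out functions of the phase.

\begin{lem}\label{lem:smooth}
Let $m\le n$. Let $S'$ be a walk independent of $\xi$, with the same step law as $S$ and a possibly random starting point. Put $W'_m:=\prod_{j<m}\zeta_{S'_j}$ and $y:=\EE_\xi\Phi(W_m,W'_m)$, where $\Phi$ is $4$-Lipschitz in each variable. Then, for $M\ge n$,
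\[
\EE|K^My-\EE y|^2\le C\eps(n/M)^{1/2},\qquad\EE|K^My-\EE y|^6\le C\eps(n/M)^{3/2}.
\]
\end{lem}

\begin{proof}
Let $h_x:=\min(1,G_n|\theta_x|)$ and $s:=(n/M)^{1/2}$. Replacing $\theta_x$ by $0$ changes $W_m$ by at most $2h_x(\ind_{\{N_m(x)>0\}}+N_m(x)/G_n)$, and similarly for $W_m'$. So it changes $y$ by at most $w(x)h_x$, where $w$ is deterministic and $\sum_xw(x)\le Cr_n$.

The same holds for $K^My$, with $w$ replaced by its convolution $w_M$ with the law of $\tilde S_M$. By Lemma \ref{lem:walk}, $\sup w_M\le Cr_n/r_M\le Cs$. Reveal the $\theta_x$ one at a time. The martingale differences $\Delta_x$ of $K^My$ satisfy $|\Delta_x|\le w_M(x)(h_x+\EE h_x)\le Cs$. Since $\EE h_x^2=\eps/r_n$, the sum of their conditional variances is at most $Cs\eps$. This gives the first bound. Rosenthal's inequality for martingales \cite{Bur} bounds the sixth moment by
\[
C(s\eps)^3+C\sum_x\EE|\Delta_x|^6\le C(s\eps)^3+Cs^5\eps\le C\eps s^3.\qedhere
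\]
\end{proof}

The second lemma is a converse to Lemma \ref{lem:phase}(iii).

\begin{lem}\label{lem:var}
There is $c_1>0$ with the following property. For every $\eta\in(0,1]$ there is $C_\eta$ such that, if $r_n\eps\ge C_\eta$, then some multiple $m$ of $D$ satisfies
\[
n/C_\eta\le m\le\eta n\qquad\text{and}\qquad\Var W_m\ge c_1\eps_m.
\]
\end{lem}

\begin{proof}
We show that if $\gamma_k\le1$ and $r_k\eps_k$ exceeds a large constant, then $\Var W_m\ge c\eps_k$ for some multiple $m$ of $D$ in $[ck,Ck]$. By Lemma \ref{lem:phase}(ii), the result then follows by taking for $k$ a small enough fraction of $n$.

Let $\Sigma_j:=\sum_x(1-|\varphi(N_j(x)t)|^2)$. Let $\mathbf j\ge1$ be an independent geometric time with mean $k$. Given that it is positive, $N_{\mathbf j}(x)$ is geometric with mean $g_k$, and so $\EE R_{\mathbf j}=k/g_k$. A geometric variable $N$ with mean $g$ satisfies $\EE[1-e^{iN\theta}]=g\Lambda_g(\theta)$. Let $\theta,\theta'$ be independent copies of $\theta_0$, and let $\vartheta$ be their distance on the circle. By \eqref{eq:g} and \eqref{eq:Lam},
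\[
\EE\Sigma_{\mathbf j}=k\,\EE\re\Lambda_{g_k}(\vartheta)\asymp r_k\EE\min(1,G_k^2\vartheta^2)=:\eps'.
\]

We claim that $\eps'\ge c\eps_k$. Since $r_k$ is large, $\PP(G_k|\theta'|>1/2)\le4\eps_k/r_k\le1/2$. Hence $r_k\PP(G_k|\theta|>1)\le C\eps'$. Let $\bar\theta:=\theta\ind_{\{G_k|\theta|\le1\}}$, and define $\bar\theta'$ likewise. We have $|\bar\theta-\bar\theta'|=\vartheta$ if neither variable is truncated, and $|\bar\theta-\bar\theta'|\le2/G_k$ always. Therefore $r_kG_k^2\Var\bar\theta\le C\eps'$. It follows that
\[
\eps_k\le C\eps'+r_kG_k^2\omega_k^2\le C\eps'+1/r_k,
\]
and the claim holds because $r_k\eps_k$ is large.

Next, $1-|\varphi(Nt)|^2\le\EE|1-\zeta_0^N|^2\le4(1+N^2/G_k^2)\eps_k/r_k$. By \eqref{eq:RV} this gives $\|\Sigma_j\|\le C(1+j/k)^2\eps_k$, so $\|\Sigma_{\mathbf j}\|\le C\eps_k$. The Paley--Zygmund inequality yields $\PP(\Sigma_{\mathbf j}\ge c\eps_k)\ge c$. Thus some deterministic $j\in[ck,Ck]$ satisfies $\PP(\Sigma_j\ge c\eps_k)\ge c$. For this $j$,
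\[
\Var W_j\ge\EE\Var(W_j\,|\,S)\ge\EE[1-e^{-\Sigma_j}]\ge c\eps_k.
\]
Let $m$ be the first multiple of $D$ after $j$. Then $\|W_m-W_j\|^2\le4D^2\eps_k/r_k$, which is negligible since $r_k$ is large.
\end{proof}

\subsection{Proof of Proposition \ref{prop:up}.}
Here $f=1$. If $n>T$, then $F_T^1\le2T\le CH_T$. Assume now that $n\le T$.

We first choose a multiple $m$ of $D$ in $[cn,n]$ and a complex number $u_*$ with $|u_*|\le Cn$, in such a way that $\rho:=B_m+u_*(\lambda^mW_m-1)$ and $y:=\EE_\xi|1-W_m|^2$ satisfy
\begin{equation}\label{eq:choice}
|\rho|\le Cn,\qquad\|\rho\|\le Cn\sqrt\eps,\qquad\EE y\ge c.
\end{equation}
If $\eps$ is below a small constant, then $n|\omega_n|\asymp1$. We take $m$ with $c\le m|\omega_n|\le1$, and $u_*:=(1-\lambda e^{i\omega_n})^{-1}$. Then $\rho$ vanishes when each $W_j$ is replaced by $e^{ij\omega_n}$, so \eqref{eq:choice} follows from Lemma \ref{lem:phase}(iii). Otherwise $\eps\asymp1$ and $r_n\eps$ is large. We then take $u_*:=0$, and $m$ as in Lemma \ref{lem:var} with $\eta=1$.

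Put
\[
v:=u-u_*,\qquad\mathcal D:=\E(u)+\|v\|^2/T,\qquad\mathcal K:=(n^2\eps+n\mathcal D)^{1/2}.
\]
The variable $\mathcal M_m=\rho+\lambda^mW_mv_m-v$ is orthogonal to $v$. Expanding the square of $\|\mathcal M_m+v\|$ in two ways gives
\[
\|\mathcal M_m\|^2+(1-\lambda^{2m})\|v\|^2\le\|\rho\|^2+2\EE|\rho v_m|.
\]
By \eqref{eq:mart} and \eqref{eq:choice}, we obtain
\begin{equation}\label{eq:K}
\mathcal K^2\le Cn^2\eps+C\,\EE|\rho v_m|.
\end{equation}
On the other hand,
\[
(1-W_m)v=\rho-\mathcal M_m+W_m(v_m-v)-(1-\lambda^m)W_mv_m.
\]
With \eqref{eq:move} and \eqref{eq:mart}, this shows that $\EE[y|v|^2]\le C\mathcal K^2$.

It remains to deal with the sceneries where $y$ is small. For $i\ge0$, let $\Omega_i:=\{K^{2^in}y\ge\EE y/2\}$. Lemma \ref{lem:smooth} gives $\PP(\Omega_i^c)\le C\eps2^{-3i/2}$. By \eqref{eq:move} and the bound $y\le4$,
\[
\|v\ind_{\Omega_i}\|^2\le C\,\EE\big[|v|^2K^{2^in}y\big]\le C\,\EE[y|v|^2]+C2^in\,\E(v)\le C2^i\mathcal K^2.
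\]
We decompose according to the first $i$ for which the scenery seen from $S_m$ belongs to $\Omega_i$. This gives
\[
\EE|\rho v_m|\le\|\rho\|\,\|v\ind_{\Omega_0}\|+Cn\sum_{i\ge0}\PP(\Omega_i^c)^{1/2}\|v\ind_{\Omega_{i+1}}\|\le Cn\sqrt\eps\,\mathcal K.
\]
Together with \eqref{eq:K}, this yields $\mathcal K^2\le Cn^2\eps$. By \eqref{eq:F} and \eqref{eq:H},
\[
F_T^1\le C(\mathcal D+|u_*|^2/T)\le C(n\eps+n^2/T)\le CH_T.
\]
This proves the proposition.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:low}.}
Let $f$ be a function of $\xi$ with $0\le f\le1$ and $\EE f\ge1/2$. Its oscillation at the time scale $k$ is measured by
\[
\nu_k:=\int\varpi_k\,d\mu_f,\qquad\text{where }\ \varpi_k:=\min\big(ka,(ka)^{-1}\big)^{1/4}.
\]
Since $\sum_i\varpi_{2^i}\le C$ and $\mu_f$ has mass at most $1$, we have $\sum_i\nu_{2^i}\le C$.

\begin{lem}\label{lem:key}
We have $\min(n,T)^2/T\le CF_T^f(t)$. If $n\le T$, we also have
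\[
n\eps\le C\big(F_T^f(t)+G_n+n\nu_n\big).
\]
\end{lem}

Let us first deduce the proposition. The first bound, applied with $T'\le T$ in place of $T$, shows that $\{|t|\le\delta:\tau(t)\ge T'\}$ has measure at most $C\mathcal I_T(f)/T'$. Splitting dyadically according to the value of $\tau$, we get
\[
\int_{|t|\le\delta,\ \tau\le T}\tau\nu_\tau\,dt\le C\,\mathcal I_T(f)\sum_i\nu_{2^i}\le C\,\mathcal I_T(f).
\]
Proposition \ref{prop:low} now follows from Lemma \ref{lem:key}, \eqref{eq:H} and \eqref{eq:Gint}.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $F:=F^f_T(t)$ and $e_j:=\EE_\xi|W_j-1|$. Lemma \ref{lem:phase} gives $\EE e_j\le C(j/n)^{1/4}$ for $j\le n$. Fix $\eta_0\in(0,1)$ such that $\EE e_j\le1/8$ for $j\le\eta_0n$. Taking real parts in $u-\lambda^l\EE_\xi[W_lu_l]=\EE_\xi B_l$, we find
\begin{equation}\label{eq:ularge}
|u|+Q^l|u|\ge\sum_{j<l}\lambda^j(Q^jf-e_j).
\end{equation}
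With $l=\lceil\eta_0\min(n,T)\rceil$ this gives $\EE|u|\ge cl$. The first bound follows from \eqref{eq:F}.

We turn to the second bound. We shall fix a small constant $\eta$ and a large integer $\Gamma$ depending on $\eta$. We may assume that $r_n\eps\ge C_\eta$, since otherwise $n\eps\le C_\eta G_n$. Let $m$ be given by Lemma \ref{lem:var} and let $M:=\Gamma n$. Let $S'$ be an independent walk started from $\tilde S_M$. Primes denote quantities computed along $S'$. Set
\[
y:=\EE_\xi|W_m-W'_m|^2,\qquad\mathcal R:=\sqrt\eps\,\big(\sqrt{nF}+n\sqrt{\nu_n}\big).
\]
We will bound $\langle y,|u|\rangle$ from both sides, up to errors of order $\mathcal R$.

\smallskip
\emph{Step 1: the size of $y$.}
With $w:=\EE_\xi W_m-\EE W_m$, we have $\EE y=2\Var W_m-2\langle w,K^Mw\rangle$. By Lemmas \ref{lem:phase} and \ref{lem:smooth}, $0\le\langle w,K^Mw\rangle\le C\eps\Gamma^{-1/4}$. The ratio $\eps_m/\eps$ is bounded below in terms of $\eta$. So, for $\Gamma$ large,
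\begin{equation}\label{eq:y}
\EE y\ge c_1\eps_m,\qquad\|y\|^2\le4\EE y\le C\eps.
\end{equation}

\smallskip
\emph{Step 2: upper bound.}
By \eqref{eq:move}--\eqref{eq:mart}, both $B_m+(\lambda^mW_m-1)u$ and $B'_m+(\lambda^mW'_m-1)u$ have norm at most $C\sqrt{MF}$. Subtracting them gives
\[
\|(W_m-W'_m)u\|\le4\|B_m-B'_m\|+C\sqrt{MF}.
\]
Put $z:=\lambda e^{i\omega_m}$. By Lemma \ref{lem:phase}(iii),
\[
\|B_m-B'_m\|\le Cm\sqrt{\eps_m}+\Big\|\sum_{j<m}z^j(f_j-f'_j)\Big\|.
\]
The square of the last norm equals
\[
\int\EE\Big|\sum_{j<m}z^j\big(e^{iq\cdot S_j}-e^{iq\cdot S'_j}\big)\Big|^2d\mu_f(q).
\]
The integrand is at most $4m^2Ma$, because $\EE|e^{iq\cdot S_j}-e^{iq\cdot S'_j}|^2=2-2(1-a)^{M+j}$. It is also at most $4\sum_{j,j'<m}|\chi|^{|j-j'|}\le16m/a$. So the integral is at most $C\Gamma n^2\nu_n$. The Cauchy--Schwarz inequality and \eqref{eq:y} now give
\begin{equation}\label{eq:step2}
\langle y,|u|\rangle\le\|(W_m-W'_m)u\|\sqrt{\EE y}\le C_2\,\eta n\,\EE y+C\sqrt\Gamma\,\mathcal R,
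\end{equation}
where $C_2$ depends neither on $\eta$ nor on $\Gamma$.

\smallskip
\emph{Step 3: lower bound.}
Let $\tilde y:=y-\EE y$. By Lemma \ref{lem:smooth}, for $i\ge0$,
\[
\mu_{\tilde y}\{na\le2^{-i}\}\le C\|K^{2^in}\tilde y\|^2\le C\eps2^{-i/2}.
\]
On $\{na\ge1\}$ we have $(1-a)^{2M}\le\varpi_n$, and $\mu_{\tilde y}$ has total mass at most $C\eps$. Summing over dyadic ranges of $na$ gives $\int(1-a)^{2M}\varpi_n^{-1}d\mu_{\tilde y}\le C\eps$. By the Cauchy--Schwarz inequality in the spectral representation,
\[
|\langle K^M\tilde y,Q^jf\rangle|\le C\sqrt{\eps\nu_n}\qquad\text{for all }j.
\]
For $j\le n$, Lemma \ref{lem:phase}(iii) gives $\Var e_j\le C\eps$. Hence, if $\Gamma$ is large enough,
\[
|\langle K^M\tilde y,e_j\rangle|\le C\eps\Gamma^{-1/4}\le\EE y/8.
\]
It follows that $\langle K^My,Q^jf-e_j\rangle\ge\EE y/4-C\sqrt{\eps\nu_n}$ for $j\le\eta_0n$.

Choose a multiple $l$ of $D$ in $[\eta_0n/2,\eta_0n]$, and take the scalar product of \eqref{eq:ularge} with $K^My\ge0$. By \eqref{eq:move} applied to $|u|$, both $K^M|u|$ and $K^MQ^l|u|$ are within $C\sqrt{MF}$ of $|u|$ in $L^2$. We obtain
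\begin{equation}\label{eq:step3}
2\langle y,|u|\rangle\ge\frac{\eta_0n}{32}\,\EE y-C\sqrt\Gamma\,\mathcal R.
\end{equation}

Fix $\eta$ so that $2C_2\eta\le\eta_0/64$, and then fix $\Gamma$. From \eqref{eq:y}--\eqref{eq:step3} we get $n\eps\le Cn\EE y\le C\mathcal R$. This means that $n\eps\le C(F+n\nu_n)$.
\end{proof}

\section{Proof of the propositions for a transient walk}

Write $\varphi:=\varphi(t)$, $\sigma^2:=1-|\varphi|^2$ and
\[
\Pi_T:=\frac{1-\lambda^2|\varphi|^2}{|1-\lambda\varphi|^2}.
\]
The sequence $G_n$ is now bounded. Therefore $\re\Psi\asymp\EE\theta_0^2\asymp1-\re\varphi$ and $|\Psi-(1-\varphi)|\le C\EE\theta_0^2$. It follows that $|\Psi|\asymp|1-\varphi|$, and that
\begin{equation}\label{eq:HT}
H_T\asymp2\re\frac1{1-\lambda\varphi}=1+\Pi_T.
\end{equation}

\subsection{Proof of Proposition \ref{prop:up}.}
For $j\ge0$, let
\[
d_j:=\EE\big[(\zeta_0-\varphi)\zeta_{S_1}\cdots\zeta_{S_j}(\zeta_{S_{j+1}}-\varphi)\big]=\EE W_{j+2}-2\varphi\,\EE W_{j+1}+\varphi^2\,\EE W_j.
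\]
Then
\[
\sum_{j\ge0}\lambda^j\EE W_j=\frac1{1-\lambda\varphi}+\frac1{(1-\lambda\varphi)^2}\sum_{j\ge0}\lambda^{j+2}d_j.
\]
So $F^1_T\le C\Pi_T$ as soon as $\sum_j|d_j|\le C\sigma^2$, which we now prove. If $X_1$ is deterministic or $\sigma=0$, all the $d_j$ vanish. Otherwise we use a variant of the argument of ``peaks'' in \cite{CGPS,CGP}.

Fix two distinct points $x,x'$ in the support of $X_1$. Call $s\ge0$ a \emph{switch} if $2s+1\le j$ and $\{X_{2s+1},X_{2s+2}\}=\{x,x'\}$. Attach to it the pair of sites $\{S_{2s}+x,S_{2s}+x'\}$, and let $b_j$ be the number of distinct pairs so obtained. A pair meets at most two other pairs. So we can select at least $b_j/3-2$ switches whose pairs are disjoint and avoid $0$ and $S_{j+1}$. We do this by a rule which ignores the order of the two steps in each switch.

Average over these orders at the selected switches. Each corresponding factor $\zeta_{S_{2s+1}}$ becomes $(\zeta_{S_{2s}+x}+\zeta_{S_{2s}+x'})/2$, whose modulus has mean at most $(1-\sigma^2/2)^{1/2}$. Let $N'$ and $N''$ be the numbers of visits to $0$ and to $S_{j+1}$ during $[1,j]$. These orders do not affect them. Moreover,
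\[
|\EE[(\zeta_0-\varphi)\zeta_0^N]|=|\EE[(\zeta_0-\varphi)(\zeta_0^N-\varphi^N)]|\le N\sigma^2.
\]
Integrating over the scenery, we get
\[
|d_j|\le\sigma^2\,\PP(S_{j+1}=0)+C\sigma^4\,\EE\big[N'N''e^{-\sigma^2b_j/12}\big].
\]
By transience and time reversal, $\|N'N''\|\le C$.

The site $S_{2s}$ is new with probability at least $c$, independently of the next two steps. Hence $m$ consecutive double steps produce on average at least $cm$ distinct pairs. As they produce at most $m$, they produce at least $cm/2$ with probability at least $c/2$. Disjoint stretches of $2m$ steps are independent. With $j\ge1$ and $m=\lceil\sqrt j/\sigma\rceil$, we find
\[
\EE e^{-\sigma^2b_j/6}\le e^{-c\sigma^2m}+e^{-c\lfloor j/(2m)\rfloor}\le Ce^{-c\sigma\sqrt j}.
\]
Consequently $\sum_j|d_j|\le C\sigma^2+C\sigma^4\sum_je^{-c\sigma\sqrt j}\le C\sigma^2$.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:low}.}
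The past and the future of $S$ are independent and transient, so $\kappa:=\PP(I_0=1)/4$ is positive. Let $z:=\EE[\zeta_0\,|\,\G]$, which equals $\varphi$ on $\{I_0=1\}$. Put
\[
P_j:=\lambda^jz_0\cdots z_{j-1}=\lambda^j\EE[W_j\,|\,\G],\qquad u:=\sum_{j\ge0}P_jf_j.
\]
Then $u=f+\lambda zu_1$, and
\begin{equation}\label{eq:Ftr}
\begin{split}
F_T^f=\|u\|^2-\|u-f\|^2&=\EE\big[(1-\lambda^2|z|^2)|u_1|^2\big]\\
&\ge(1-\lambda^2|\varphi|^2)\,\EE\big[I_0|u_1|^2\big].
\end{split}
\end{equation}

Taylor's formula at $1$ and the bound $\EE|1-\zeta_0|^2\le2|1-\varphi|$ give $|1-\EE\zeta_0^N|\le N^2|1-\varphi|$. Therefore $\|W_j-1\|^2\le2|1-\varphi|\,\EE V_j\le Cj|1-\varphi|$. Since $|1-\lambda\varphi|\asymp T^{-1}+|1-\varphi|$, there is a constant $\eta>0$ such that
\[
\EE|P_j-1|\le\kappa/2\qquad\text{for }j<l:=\lfloor\eta/|1-\lambda\varphi|\rfloor.
\]
If $l<4/\kappa$, then $\Pi_T\le C$. Assume now that $l\ge4/\kappa$.

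Let $J:=\{0\le j<l:|u_j|\le\kappa l/2\}$. If $J$ is nonempty, with extreme points $i\le i'$, then $\sum_{i\le j<i'}P_jf_j=P_iu_i-P_{i'}u_{i'}$ has modulus at most $\kappa l$. Hence, in all cases,
\[
\sum_{j\in J}f_j\le1+\kappa l+\sum_{j<l}|P_j-1|.
\]
Taking expectations gives $\EE[f;|u|\le\kappa l/2]\le2\kappa$, and so $\PP(|u|\le\kappa l/2)\le3\kappa$. With probability at least $\kappa$, we thus have both $I_0=1$ and $|u_1|\ge|u|-1\ge\kappa l/4$. By \eqref{eq:Ftr}, $F_T^f\ge c\Pi_T$.

In both cases \eqref{eq:HT} gives $H_T\le C(1+F_T^f)$, which proves the proposition.\hfill$\square$

\section{Proof of the applications}

Point (a) of Theorem \ref{thm:app} follows from \eqref{eq:HT} and from the theorem of Chung and Fuchs \cite{CF}, by which $Y$ is recurrent if and only if $\int_{|t|\le\delta}\re(1-\lambda\varphi)^{-1}dt$ is unbounded as $\lambda\uparrow1$. In the remaining proofs, $\delta$ is taken as small as needed.

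\subsection{Square integrable sceneries.}
We have $|\theta_0|\le|t\cdot\xi_0|$, so $\eps_n\le CnG_n|t|^2$. Since $\xi_0$ is centered,
\[
|\omega_n|\le2\EE\big[|t\cdot\xi_0|;G_n|t\cdot\xi_0|>1\big]\le CG_n|t|^2.
\]
For $x_0$ large we have $t^*=t$ in \eqref{eq:small}. As $\gamma_\tau\asymp1$, it follows that $\eps\asymp1$ and $\tau G_\tau\asymp|t|^{-2}$. By \eqref{eq:H}, $H_T\asymp\min(\tau,T)$. Since $nG_n$ is increasing,
\[
\int_{|t|\le\delta}H_T\,dt\asymp\sum_{n=1}^T\operatorname{Leb}\{|t|\le\delta:\tau(t)\ge n\}\asymp\sum_{n=1}^T(nG_n)^{-p/2}.
\]
Together with $1\le G_n\le C\sqrt n$, this proves (b).

\subsection{Sceneries with tails of index one.}
By symmetry it suffices to consider $t>0$. Let $\mathcal A:=L+|A|$ and $x=x(t):=1/(tG_\tau)$. By \eqref{eq:small}, $x(t)\to\infty$ as $t\to0$. Karamata's theorem gives $\EE[\xi_0^2;|\xi_0|\le x]\sim xL(x)$. Hence $\eps/\tau\asymp tL(x)$ and $\omega_\tau=tA(x)+O(tL(x))$. From $\gamma_\tau\asymp1$ we deduce that
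\begin{equation}\label{eq:cauchy}
\tau\asymp\frac1{t\mathcal A(x)},\qquad r_\tau\asymp\frac x{\mathcal A(x)},\qquad\tau\eps\asymp\frac{L(x)}{t\mathcal A(x)^2}.
\end{equation}

For large $x\le x'$, Potter's bounds give
\[
|\mathcal A(x')-\mathcal A(x)|\le C(x'/x)^{1/2}\min(L(x),L(x')).
\]
Suppose that $x=x(t)\le x'=x(t')$. Then \eqref{eq:cauchy} shows that $r_{\tau(t')}/r_{\tau(t)}$ lies between $c$ and $C(x'/x)^{3/2}$. By Lemma \ref{lem:walk}, so does $G_{\tau(t')}/G_{\tau(t)}$. Thus
\[
c\,x'/x\le t/t'\le C(x'/x)^{5/2}.
\]
In particular $x(t)\asymp x(2^{-i})$ for $t\asymp2^{-i}$. Moreover, the numbers $\log x(2^{-i})$ have bounded gaps, and each unit interval contains a bounded number of them. So $\int_0^\delta\tau\eps\,dt$ converges if and only if the integral in (c) does.

If they diverge, $Z$ is recurrent by \eqref{eq:H}. Suppose that they converge. Summing $|1/\mathcal A(2x)-1/\mathcal A(x)|\le CL(x)/\mathcal A(x)^2$ over dyadic $x$ shows that $1/\mathcal A$ is bounded at infinity. Then $\tau\le C/t$, so the second term of \eqref{eq:H} also has a bounded integral. Hence $Z$ is transient, and (c) is proved.

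\subsection{A scenery for which the walk matters.}
Let $\varrho_1:=1/4$, $\varrho_{j+1}:=\exp(-\varrho_j^{-3})$ and $y_j:=\lceil\varrho_{j+1}^{-2}\rceil$. Let $\xi_0$ take each of the values $\pm y_j$ with probability $\varrho_j/2$, and share the remaining mass equally between $\pm1$. Write $[s]$ for the distance from $s$ to $2\pi\ZZ$.

For $j\ge2$ we have $1-\varphi(t)\le y_{j-1}^2t^2+[ty_j]^2+4\varrho_{j+1}$. So, for $n\le1/\varrho_{j+1}$, we have $1-\varphi\le6/n$ on the set
\[
\big\{0\le t\le n^{-1/2}/y_{j-1}:\ [ty_j]\le n^{-1/2}\big\},
\]
whose measure is at least $c/(ny_{j-1})$. Summing over these $n$, we get for all large $j$
\[
\int_0^\delta\frac{dt}{1-\varphi(t)}\ge\frac{c\log(1/\varrho_{j+1})}{y_{j-1}}\ge\frac c{\varrho_j}.
\]
The integral is therefore infinite. By monotone convergence and \cite{CF}, $Y$ is recurrent.

Now let $S$ be the simple random walk on $\ZZ$, so that $G_n\asymp r_n\asymp\sqrt n$. If $|t|\le\delta$ and $\tau(t)\ge n$, then $\eps_n\le C$, and so
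\[
\sqrt n\,\min(1,nt^2)+\sqrt n\,\varrho_j\min(1,n[ty_j]^2)\le C\qquad\text{for every }j.
\]
For $n$ large, choose $j$ with $C_0\varrho_j^{-2}\le n<C_0\varrho_{j+1}^{-2}$, where $C_0$ is a large constant. We get $|t|\le Cn^{-3/4}$ and $[ty_j]\le Cn^{-3/4}\varrho_j^{-1/2}\le Cn^{-1/2}$. Since $y_j\ge n/C_0$, these $t$ form a set of measure at most $Cn^{-5/4}$. Hence $\int_{|t|\le\delta}\tau\,dt<\infty$. As $H_T\le C\tau$, the process $Z$ is transient. This proves (d).\hfill$\square$

\end{document}
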